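\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BW}{\mathrm{BW}}

\title{The Exact Bombieri--Weyl Threshold via Polar Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every degree $m\ge14$ and in every dimension $n$, we show that the
supremum of a complex $m$-homogeneous polynomial on the unit ball of
$\ell_p^n$ dominates its Bombieri--Weyl norm as soon as $p\ge2m$. The
extremals are the diagonal polynomials when $p=2m$ and the coordinate pure
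powers when $p>2m$. This gives a short proof of a theorem of
N\'u\~nez-Alarc\'on, Pellegrino, Raposo, and Teixeira, and closes the bounded
window above $2m$ that their theorem leaves open. The main step is a mixed
coefficient estimate that is exact on diagonal polynomials, obtained by taking
a polar derivative in each variable. The argument covers the Bombieri
$q$-norm at the Hardy--Littlewood exponent as well.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

The Bombieri--Weyl norm measures a homogeneous polynomial by the Euclidean
length of its symmetric coefficient tensor; it is the norm in Bombieri's
inequality for products \cite{BBEM}. In the usual multi-index notation, let
\[
 P:\CC^n\longrightarrow\CC,\qquad
 P(z)=\sum_{|\alpha|=m}b_\alpha z^\alpha,
 \qquad N_\alpha:=\frac{m!}{\alpha_1!\cdots\alpha_n!}.
\]
The two norms to be compared are
\[
 \|P\|_{\BW}:=\Bigl(\sum_{|\alpha|=m}\frac{|b_\alpha|^2}{N_\alpha}\Bigr)^{1/2},
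 \qquad
 \|P\|_p:=\sup_{\|z\|_p\le1}|P(z)|\quad(1\le p\le\infty).
\]
We call $cz_j^m$ a \emph{coordinate pure power}, and a sum of such terms a
\emph{diagonal} polynomial.

Let $\mathcal C^{\BW}_{m,p}\in[1,\infty]$ be the supremum of
$\|P\|_{\BW}/\|P\|_p$ over all $n$ and all nonzero $m$-homogeneous $P$ on
$\CC^n$. The growth of such quotients with the dimension was studied by
Galicer, Mansilla, and Muro \cite{GMM}. The polynomial $z_1^m+\cdots+z_n^m$
has quotient $n^{\min\{1,m/p\}-1/2}$, so $\mathcal C^{\BW}_{m,p}=\infty$ for
$p<2m$. N\'u\~nez-Alarc\'on, Pellegrino, Raposo, and Teixeira \cite{NPRT}
proved that, for some absolute constants $C$, $A$, and $m_0$,
\begin{equation}\label{eq:NPRT}
 1\le\mathcal C^{\BW}_{m,2m}\le1+\frac Cm\quad(m\ge1),
 \qquad
 \mathcal C^{\BW}_{m,p}=1\quad(m\ge m_0,\ p\ge2m+A),
\end{equation}
and that in the second range the extremals are exactly the coordinate pure
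powers. We give a short proof of the following stronger statement.

\begin{maintheorem}[Exact Bombieri--Weyl threshold]\label{thm:BW}
Let $2m\le p\le\infty$. Then $1\le\mathcal C^{\BW}_{m,p}\le m^2$ for every
$m\ge1$, and
\[
 \mathcal C^{\BW}_{m,p}=1\qquad\text{for every }m\ge14.
\]
For $m\ge14$, the polynomials with $\|P\|_{\BW}=\|P\|_p$ are exactly the
diagonal polynomials if $p=2m$, and exactly the coordinate pure powers if
$p>2m$.
\end{maintheorem}

Thus \eqref{eq:NPRT} and its equality statement hold with $C=13^3$, $m_0=14$,
and any $A>0$. We do not claim that $14$ is optimal, and we leave undecided
whether $\mathcal C^{\BW}_{m,2m}=1$ for $2\le m\le13$. Over the reals,
contractivity fails in every even degree \cite[Section~6]{NPRT}.

As in \cite{NPRT}, the theorem comes from an estimate for the Bombieri
$q$-norm
\[
 \Lambda_{m,q}(P):=\Bigl(\sum_{|\alpha|=m}N_\alpha^{1-q}|b_\alpha|^q\Bigr)^{1/q}.
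\]
This is the $\ell_q$-norm of the array in which each $b_\alpha/N_\alpha$ is
listed $N_\alpha$ times. For $2m\le p\le\infty$, the Hardy--Littlewood
exponent $q_{m,p}\in[1,2]$ is given by
\[
 \frac1{q_{m,p}}=\frac12+\frac1{2m}-\frac1p.
\]

\begin{maintheorem}[Bombieri $q$-norm contractivity on the full range]
\label{thm:q}
Let $2m\le p\le\infty$ and $q=q_{m,p}$. Every complex $m$-homogeneous
polynomial $P$ on $\CC^n$ satisfies $\Lambda_{m,q}(P)\le m^2\|P\|_p$. If
$m\ge14$, then
\begin{equation}\label{eq:q-contractive}
 \Lambda_{m,q}(P)\le\|P\|_p,
\end{equation}
with equality exactly for the diagonal polynomials if $p=2m$, and exactly for
the coordinate pure powers if $p>2m$.
\end{maintheorem}

This contains both $q$-norm theorems of \cite{NPRT}. It also sharpens their
multilinear corollaries; the Bohnenblust--Hille case below is $p=\infty$.

\begin{corollary}[Symmetric Hardy--Littlewood and Bohnenblust--Hille
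inequalities]
Let $m\ge14$, $2m\le p\le\infty$, and $q=q_{m,p}$. Every symmetric $m$-linear
form $T$ on $\CC^n$ satisfies
\[
 \Bigl(\sum_{i_1,\ldots,i_m=1}^n|T(e_{i_1},\ldots,e_{i_m})|^q\Bigr)^{1/q}
 \le\sup_{\|z\|_p\le1}|T(z,\ldots,z)|.
\]
For $p>2m$, the two sides agree exactly when $T(z,\ldots,z)$ is a coordinate
pure power.
\end{corollary}

\begin{proof}
The left-hand side is $\Lambda_{m,q}(P)$ for $P(z)=T(z,\ldots,z)$.
\end{proof}

The proof in \cite{NPRT} isolates each multiplicity pattern by random
colorings and projections, applies the multilinear Hardy--Littlewood
inequality to it, and sums over the patterns. Constant one is then reached
through Wiener's inequality and a case analysis on the largest pure-power
coefficient. None of these steps is needed here. We prove one polydisc
inequality, Proposition~\ref{prop:mixed}, and apply it to one rescaling of
$P$.

Several of the ingredients come from earlier work. Bounding a mixed
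$(\ell_1,\ell_2)$ sum by a derivative estimate followed by a Khintchine-type
inequality is the scheme of Defant, Frerick, Ortega-Cerd\`a, Ouna\"ies, and
Seip \cite{DFOOS}. Helson's inequality \cite{Helson} was brought into that
scheme by Carando, Defant, and Sevilla-Peris \cite{CDS}. The
coefficient-dependent rescaling and the convexity argument of
Section~\ref{sec:q} are a multinomially weighted version of those of
Pellegrino and Teixeira \cite[Section~3]{PT}, who combine them with the bound
$\sum_i\|\partial_iQ\|_{L^2}\le\frac\pi2m2^{(m-1)/2}\|Q\|_\infty$. What we add
is the use of Laguerre's polar derivative in every variable. It yields a mixed
estimate with no loss on the pure powers, which therefore need no separate
treatment.

\section{Polar derivatives and a mixed coefficient estimate}\label{sec:mixed}

Integrals over the unit circle $\TT$ and its powers are taken with respect to
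Haar probability measure. For a multi-index $\alpha$, put
$d(\alpha):=\prod_j(\alpha_j+1)$. When $|\alpha|=m$, we also write
\[
 t_i=t_i(\alpha):=\frac{\alpha_i}m,
 \qquad\text{so that}\qquad t_1+\cdots+t_n=1.
\]
We use the conventions $0^0=1$ and $1/\infty=0$.

Two classical facts are needed, and we include their proofs. The first is a
consequence of Laguerre's theorem on polar derivatives; see \cite{deBruijn}
and \cite[Section~3]{QZ}.

\begin{lemma}[Polar derivative estimate]\label{lem:polar}
If $f(\zeta)=\sum_{k=0}^mc_k\zeta^k$ satisfies $|f|\le M$ on $\TT$, then
\[
 \Bigl|\sum_{k=0}^m\Bigl(1-\frac km+u\frac km\Bigr)c_k\zeta^k\Bigr|\le M,
 \qquad \zeta,u\in\TT.
\]
\end{lemma}

\begin{proof}
Fix $\zeta,u\in\TT$. The sum equals $\lambda:=f(\zeta)+(u-1)\zeta
f'(\zeta)/m$. Suppose that $|\lambda|>M$. By the maximum principle,
$g:=f-\lambda$ does not vanish on the closed unit disc. Summing over its zeros
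$\rho$ with multiplicity, we have
\[
 s:=\frac{\zeta g'(\zeta)}{g(\zeta)}=\sum_\rho\frac{\zeta}{\zeta-\rho}.
\]
There are at most $m$ terms, and each has real part less than $1/2$ because
$|\rho|>1$. Hence $\operatorname{Re}s<m/2$, that is, $|s|<|m-s|$. But the
definition of $\lambda$ says that $m-s=-us$, a contradiction.
\end{proof}

The second fact is due to Helson \cite{Helson}; in one variable it goes back
to Carleman \cite{Carleman}.

\begin{lemma}[Helson's inequality]\label{lem:Helson}
Every polynomial $F(z)=\sum_\alpha c_\alpha z^\alpha$ on $\CC^n$ satisfies
\[
 \Bigl(\sum_\alpha\frac{|c_\alpha|^2}{d(\alpha)}\Bigr)^{1/2}
 \le\int_{\TT^n}|F|.
\]
\end{lemma}

\begin{proof}
For $n=1$, Riesz factorization \cite[Chapter~2]{Duren} gives $F=gh$ with
$g,h\in H^2$ and $\|g\|_{H^2}\|h\|_{H^2}=\int_\TT|F|$. By Cauchy--Schwarz, the
Taylor coefficients satisfy
$|c_k|^2/(k+1)\le\sum_{l=0}^k|g_l|^2|h_{k-l}|^2$, and we sum over $k$.

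For $n>1$, write $F=\sum_kF_k(z_1,\ldots,z_{n-1})z_n^k$. Induction,
Minkowski's inequality, and the case $n=1$ bound the left-hand side
successively by
\[
 \Bigl(\sum_k\frac1{k+1}\Bigl(\int_{\TT^{n-1}}|F_k|\Bigr)^2\Bigr)^{1/2}
 \le\int_{\TT^{n-1}}\Bigl(\sum_k\frac{|F_k|^2}{k+1}\Bigr)^{1/2}
 \le\int_{\TT^n}|F|.\qedhere
\]
\end{proof}

Together they give the main estimate, which is an equality for every diagonal
polynomial.

\begin{proposition}[Mixed coefficient estimate]\label{prop:mixed}
For $m\ge1$, every $Q(z)=\sum_{|\alpha|=m}c_\alpha z^\alpha$ satisfies
\begin{equation}\label{eq:mixed}
 \sum_{i=1}^n\Bigl(\sum_{|\alpha|=m}
 t_i^5\,\frac{m+1}{d(\alpha)}\,|c_\alpha|^2\Bigr)^{1/2}\le\|Q\|_\infty.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:polar} in the variables $z_1,\ldots,z_n$ in turn, with
parameters $u_1,\ldots,u_n$. This gives
\[
 \Bigl|\sum_\alpha c_\alpha z^\alpha\prod_{j=1}^n(1-t_j+u_jt_j)\Bigr|
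 \le\|Q\|_\infty,\qquad z,u\in\TT^n.
\]
The part of degree one in $u$ obeys the same bound: replace $u$ by $\zeta u$,
multiply by $\bar\zeta$, and integrate over $\zeta\in\TT$. That part is
$\sum_iu_iQ_i(z)$, where
\[
 Q_i(z):=\sum_\alpha\Bigl(t_i\prod_{j\ne i}(1-t_j)\Bigr)c_\alpha z^\alpha.
\]
Maximizing over $u$ for each $z$, and then integrating, we obtain
\begin{equation}\label{eq:L1-sum}
 \sum_{i=1}^n\int_{\TT^n}|Q_i|\le\|Q\|_\infty.
\end{equation}
Since $Q_i$ is homogeneous, setting $z_i=1$ preserves its $L^1$-norm and keeps
its monomials distinct. Lemma~\ref{lem:Helson} in the other $n-1$ variables
(a trivial statement if $n=1$) yields
\[
 \Bigl(\int_{\TT^n}|Q_i|\Bigr)^2
 \ge\sum_\alpha\Bigl(t_i\prod_{j\ne i}(1-t_j)\Bigr)^2\,
 \frac{\alpha_i+1}{d(\alpha)}\,|c_\alpha|^2.
\]
Here $\prod_{j\ne i}(1-t_j)\ge1-\sum_{j\ne i}t_j=t_i$ and
$\alpha_i+1\ge\alpha_i+t_i=(m+1)t_i$. Substituting in \eqref{eq:L1-sum} proves
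\eqref{eq:mixed}.
\end{proof}

\section{Rescaling and exact control of the Bombieri
\texorpdfstring{$q$}{q}-norm}\label{sec:q}

The weights in \eqref{eq:mixed} will be compared with the Bombieri weights
through the single quantity
\[
 \Phi(\alpha):=N_\alpha\,\frac{m+1}{d(\alpha)}\prod_{i=1}^nt_i^{4t_i}
 =\frac{(m+1)!}{\prod_i(\alpha_i+1)!}\prod_{i=1}^nt_i^{4t_i},
 \qquad|\alpha|=m.
\]
It equals $1$ when $z^\alpha$ is a coordinate pure power.

\begin{lemma}\label{lem:weight}
One always has $\Phi(\alpha)\ge m^{-4}$. If $m\ge14$ and $z^\alpha$ is not a
coordinate pure power, then $\Phi(\alpha)>1$.
\end{lemma}

\begin{proof}
For $k\ge1$, set $\gamma_k:=((k+1)!)^{1/k}$ and $\eta_k:=\gamma_kk^{-4/m}$.
Then
\[
 \Phi(\alpha)
 =\prod_{\alpha_i>0}\Bigl(\frac{\gamma_m}{\gamma_{\alpha_i}}\Bigr)^{\alpha_i}
   t_i^{4t_i}
 =\prod_{\alpha_i>0}\Bigl(\frac{\eta_m}{\eta_{\alpha_i}}\Bigr)^{\alpha_i}.
\]
As the geometric mean of $2,\ldots,k+1$, the number $\gamma_k$ increases with
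$k$ and is at most $(k+3)/2$. Each nonzero $t_i$ is at least $1/m$, so the
first product is at least $m^{-4}$. Moreover, since $(1+1/k)^{k+1}\le4$,
\[
 \Bigl(\frac{\eta_{k+1}}{\eta_k}\Bigr)^{k+1}
 =\frac{k+2}{\gamma_k}\Bigl(1+\frac1k\Bigr)^{-4(k+1)/m}
 \ge\frac32\cdot4^{-4/m}.
\]
For $m\ge14$ this exceeds $1$, because $(3/2)^7>16$. Thus $\eta_k$ is strictly
increasing, and the second product exceeds $1$ when all $\alpha_i<m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
We may assume that $\Lambda_{m,q}(P)=1$ and that every variable occurs in $P$.
Sums over $\alpha$ will run over the multi-indices with $b_\alpha\ne0$. The
numbers
\[
 \mu_\alpha:=N_\alpha^{1-q}|b_\alpha|^q,
 \qquad
 w_i:=\sum_\alpha t_i(\alpha)\mu_\alpha
\]
are positive, and $\sum_\alpha\mu_\alpha=\sum_iw_i=1$. Consequently
\[
 Q(z):=P\bigl(w_1^{1/p}z_1,\ldots,w_n^{1/p}z_n\bigr)
 =\sum_\alpha c_\alpha z^\alpha
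\]
satisfies $\|Q\|_\infty\le\|P\|_p$. Put
\[
 \theta:=\frac1q-\frac12=\frac1{2m}-\frac1p\ge0,
 \qquad
 R_\alpha:=\frac{N_\alpha w^\alpha}{\mu_\alpha}.
\]
Since $|b_\alpha|=\mu_\alpha^{1/2+\theta}N_\alpha^{1/2-\theta}$ and
$c_\alpha=b_\alpha(w^\alpha)^{1/p}$, we have
\begin{equation}\label{eq:c-alpha}
 |c_\alpha|^2=\mu_\alpha N_\alpha(w^\alpha)^{1/m}R_\alpha^{-2\theta}.
\end{equation}

Now define
\[
 X_{i,\alpha}:=t_i^2
 \Bigl(\frac{(m+1)|c_\alpha|^2}{d(\alpha)\,\mu_\alpha w_i}\Bigr)^{1/2}.
\]
The $i$th summand in \eqref{eq:mixed} is
$\bigl(w_i\sum_\alpha t_i\mu_\alpha X_{i,\alpha}^2\bigr)^{1/2}$, which by
Cauchy--Schwarz is at least $\sum_\alpha t_i\mu_\alpha X_{i,\alpha}$. Sum over
$i$ and apply the arithmetic--geometric mean inequality with weights $t_i$:
\begin{equation}\label{eq:chain}
 \|P\|_p
 \ge\sum_\alpha\mu_\alpha\sum_it_iX_{i,\alpha}
 \ge\sum_\alpha\mu_\alpha\prod_iX_{i,\alpha}^{t_i}
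 =\sum_\alpha\mu_\alpha R_\alpha^{-\theta}\,\Phi(\alpha)^{1/2}.
\end{equation}
The last step uses \eqref{eq:c-alpha} and
$\prod_iw_i^{t_i}=(w^\alpha)^{1/m}$. By the convexity of
$x\mapsto x^{-\theta}$ and the multinomial theorem,
\begin{equation}\label{eq:Jensen}
 \sum_\alpha\mu_\alpha R_\alpha^{-\theta}
 \ge\Bigl(\sum_\alpha N_\alpha w^\alpha\Bigr)^{-\theta}
 \ge(w_1+\cdots+w_n)^{-m\theta}=1.
\end{equation}
With Lemma~\ref{lem:weight}, these two displays give $\|P\|_p\ge m^{-2}$ for
all $m$, and $\|P\|_p\ge1$ for $m\ge14$. Both inequalities of the theorem
follow.

Suppose that $m\ge14$ and $\|P\|_p=1$. Then $\Phi(\alpha)=1$ for every
$\alpha$ in \eqref{eq:chain}, so $P$ is diagonal, and equality holds
throughout \eqref{eq:Jensen}. If $p>2m$, then $\theta>0$, and this equality
reads $\sum_iw_i^m=1$. The $w_i$ are positive and sum to $1$, so there is only
one of them, and $P$ is a coordinate pure power.

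Conversely, both sides of \eqref{eq:q-contractive} equal $|c|$ for $cz_j^m$.
If $p=2m$ and $P=\sum_ja_jz_j^m$, then $q=2$, and Cauchy--Schwarz gives the
reverse inequality $\|P\|_{2m}\le\|a\|_2=\Lambda_{m,2}(P)$.
\end{proof}

\section{Proof of the threshold theorem}

\begin{proof}[Proof of Theorem~\ref{thm:BW}]
Let $q=q_{m,p}\le2$. Since $\ell_q$-norms decrease with $q$,
\[
 \|P\|_{\BW}=\Lambda_{m,2}(P)\le\Lambda_{m,q}(P).
\]
The upper bounds for $\mathcal C^{\BW}_{m,p}$ therefore follow from
Theorem~\ref{thm:q}. Every coordinate pure power has $\|P\|_{\BW}=\|P\|_p$,
which gives the lower bound $1$.

Let $m\ge14$. For $p=2m$ we have $q=2$, and the equality statement is that of
Theorem~\ref{thm:q}. For $p>2m$, the identity $\|P\|_{\BW}=\|P\|_p$ forces
equality in \eqref{eq:q-contractive}, so $P$ is a coordinate pure power.
\end{proof}

\end{document}
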